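\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\Cb}{\overline{\mathcal C}}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator*{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[An exterior overdetermined problem for rough sets in convex cones]{An exterior overdetermined problem for rough sets in arbitrary convex cones}
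\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the exterior overdetermined problem for the anisotropic $p$-Laplacian in an arbitrary convex cone, for every $1<p<\infty$. We prove that a compact set of finite perimeter admitting a weak solution is a sector of a Wulff shape, assuming only an upper density bound on the perimeter when $p\le n$ and nothing further when $p>n$. No condition is placed on the contact angle or on the position of the set. We also show that the density bound cannot be dropped when $1<p\le2$, in any dimension. The proof combines a $P$-function with a Heintze--Karcher type inequality for rough sets.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Serrin \cite{Se2} and Weinberger \cite{W}, overdetermined boundary conditions have been known to force symmetry. In exterior domains, Reichel \cite{R1,R2} showed by moving planes that a smooth body whose $p$-capacitary potential has gradient of constant length on the boundary is a ball. Garofalo and Sartori \cite{GS} and Poggesi \cite{P} gave proofs based on the $P$-function of Payne and Philippin \cite{PP}. Anisotropic versions are due to Bianchini, Ciraolo and Salani \cite{BCS,BC} for convex bodies and to Xia and Yin \cite{XY} for $C^{2,\alpha}$ domains.

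In convex cones, the interior problem was treated by Pacella and Tralli \cite{PT} and by Ciraolo and Roncoroni \cite{CR}. Ciraolo and Li \cite{CL} solved the anisotropic exterior problem for $p=n$, for $C^{1,\alpha}$ domains and solutions whose gradient is bounded up to the edge. For $1<p<n$, Ma, Yang and Yin \cite{MYY} considered a convex cone $\C$, a bounded domain $\Omega$, the hypersurface $\Sigma=\partial\Omega\cap\C$, and the problem
\begin{equation}\label{classical}
\begin{cases}
\Delta_pu=0&\text{in }\C\setminus\overline\Omega,\\
u=1,\quad|\nabla u|=c&\text{on }\Sigma,\\
\ip{\nabla u}{\nu_\C}=0&\text{on }\partial\C\setminus\overline\Omega,\\
u\to0&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
They proved that $\Sigma$ is a spherical cap if $\C$ is smooth away from its vertex, $\Omega$ is of class $C^{2,\alpha}$ and contains the vertex, and $\overline\Sigma$ meets $\partial\C$ orthogonally. They also asked what happens in cones that contain lines.

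For the interior torsion problem in $\R^n$, much less regularity is needed. Figalli and Zhang \cite{FZ1} proved Serrin's theorem for indecomposable sets of finite perimeter with an upper density bound. They extended it to the anisotropic Laplacian in \cite{FZ2}, assuming in addition a lower density bound and a square function estimate for the $\beta$-numbers. Zhang \cite{Z} showed that finite perimeter alone is not enough for that problem. Upper density bounds appear earlier in the work of Lewis and Vogel \cite{LV2} on the Bernoulli problem. This leads to the following question.

\smallskip
\textit{Which hypotheses on the cone, the set and the exponent does exterior rigidity really need?}
\smallskip

Let $n\ge2$, $1<p<\infty$, and let $\C\subset\R^n$ be any nonempty open convex cone, possibly $\R^n$. Its set of vertices is the subspace $\mathcal V=\Cb\cap(-\Cb)$. Let $H\in C^2(\R^n\setminus\{0\})$ be positive and positively $1$-homogeneous, with $D^2(H^2)>0$. It need not be even. We put
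\[
a(\xi)=\tfrac1p\nabla(H^p)(\xi),\qquad H_0(x)=\sup_{H(\xi)=1}\ip x\xi .
\]
Let $K\subset\Cb$ be compact with volume $|K|>0$. A \emph{potential of $K$} is a continuous function $w\ge0$ on $\Cb$, lying in $W^{1,p}(\C\cap B)$ for every ball $B$, such that $K=\{w=0\}$ and
\[
\int_\C\ip{a(\nabla w)}{\nabla\varphi}\,dx=0\qquad\text{for all }\varphi\in C_c^\infty(\R^n\setminus K).
\]
Nothing is prescribed at infinity. In \eqref{classical}, $w$ corresponds to $1-u$. Suppose that $K$ has finite perimeter in $\C$, with reduced boundary $\partial^*K$ and outer normal $\nu$. The weak form of the overdetermined condition $H(\nabla w)=c>0$ is then
\begin{equation}\label{weak}
-\int_\C\ip{a(\nabla w)}{\nabla\varphi}\,dx=c^{p-1}\int_{\partial^*K\cap\C}\varphi\,H(\nu)\,d\Hm\qquad\text{for all }\varphi\in C_c^\infty(\R^n).
\end{equation}
Set $m=\frac{n-1}{p-1}$ and $g_\rho(r)=\int_\rho^r(\rho/s)^m\,ds$. A direct computation gives the following solutions.

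\begin{proposition}[Model]
Let $R>0$, $x_0\in\mathcal V$ and
\begin{equation}\label{model}
K=\{x\in\Cb:H_0(x-x_0)\le R\},\qquad w=c\,g_R\big(H_0(x-x_0)\big)\ \text{ in }\Cb\setminus K .
\end{equation}
Then $w$ is a potential of $K$ and satisfies \eqref{weak}.
\end{proposition}

The main result is the converse.

\begin{theorem}\label{main}
Let $1<p<\infty$, let $K$ have finite perimeter in $\C$, and let $w$ be a potential of $K$ satisfying \eqref{weak}. If $p\le n$, assume also that for some $M$
\begin{equation}\label{density}
\Hm(\partial^*K\cap\C\cap B_r(x))\le Mr^{n-1}\qquad\text{for all }x\in\R^n,\ r>0 .
\end{equation}
Then $K$ and $w$ are given by \eqref{model} for some $R>0$ and $x_0\in\mathcal V$.
\end{theorem}

If the Neumann condition is read along the level sets of $w$, no assumption on $\partial K$ is needed at all.

\begin{theorem}\label{level}
Let $1<p<\infty$ and let $w$ be a potential of $K$ such that
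\begin{equation}\label{mean}
\liminf_{\e\to0}\frac1\e\int_{\{0<w<\e\}}H(\nabla w)\,\big|H(\nabla w)^p-c^p\big|\,dx=0 .
\end{equation}
Then $K$ and $w$ are given by \eqref{model}. In particular this holds if $H(\nabla w(x))\to c$ as $x\to K$.
\end{theorem}

For problem \eqref{classical} we obtain the next statement. It removes from \cite[Theorem 1.2]{MYY} the orthogonality, the smoothness of the cone and the condition on the vertex, and it covers cones containing lines. Tangential contact is allowed, and nothing is assumed about $\nabla u$ at the edge.

\begin{corollary}\label{cor}
Let $1<p<n$ and let $\Omega$ be a bounded open set of class $C^1$ that meets $\C$. Suppose that $\overline\Sigma$ is a compact Lipschitz hypersurface with (possibly empty) boundary $\overline\Sigma\cap\partial\C$. If \eqref{classical} has a weak solution $u\in C^1(\C\setminus\Omega)$, then $\Omega\cap\C=B_R(x_0)\cap\C$ with $x_0\in\mathcal V$ and $R=\frac{n-p}{(p-1)c}$.
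\end{corollary}

Here a weak solution, extended by $1$ to $\Omega\cap\C$, is $W^{1,p}$ on bounded subsets of $\C$. It is tested against $W^{1,p}$ functions with bounded support that vanish in $\Omega\cap\C$. If $\partial\Omega$ is $C^{1,\alpha}$, then $u\in C^1(\C\setminus\Omega)$ automatically \cite{Lie}.

One would like to delete \eqref{density} for every $p$. This is impossible.

\begin{theorem}\label{counter}
Let $n\ge2$, $1<p\le2$, $\C=\R^n$ and $H=|\cdot|$. There is a compact set $K$ of finite perimeter, not a ball, with a potential satisfying \eqref{weak}.
\end{theorem}

\begin{remark}
(i) In the plane, finite perimeter alone therefore gives rigidity exactly when $p>2$. For $n\ge3$ and $2<p\le n$ we do not determine whether \eqref{density} can be dropped.

(ii) For $p=n=2$, examples as in Theorem \ref{counter} are known \cite{EKS}. Related examples are the pseudospheres of Lewis and Vogel \cite{LV1} and those of Bennewitz \cite{B} and Zhang \cite{Z}. The idea of raising the area by repeated small perturbations is taken from \cite{LV1,B}.
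\end{remark}

The proof keeps the outline of \cite{MYY}: a Poho\v zaev identity, a $P$-function, a lower bound on the mean curvature and a Heintze--Karcher inequality. Each step has to be carried out without boundary values of $\nabla w$. First, a blow-up at points of $\partial^*K$, as in \cite{AC,FZ2}, is combined with conservation of flux to control $\nabla w$ in the whole layer $\{0<w<\e\}$. This is why no square function estimate is needed. Second, the maximum principle is replaced by the convexity of averages over level sets, in the spirit of \cite{AM,FMP}. For $p>n$ the averaged quantity is bounded, which makes \eqref{density} unnecessary; a similar threshold appears in \cite{LNV}. Third, a gradient bound is known to imply mean convexity of the zero set (see e.g.\ \cite{JK}). We prove a sharp form of this by a calibration that remains valid on $\partial\C$, so the contact angle plays no role. We then integrate along the distance function, as is done for rough sets in \cite{DM}. Neither the sharp isoperimetric inequality nor the equality case of the Heintze--Karcher inequality is used.

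Section \ref{sec2} collects local estimates and a Bochner inequality. Section \ref{sec3} treats regularity and asymptotic behavior. Theorems \ref{main} and \ref{level} and Corollary \ref{cor} are proved in Section \ref{sec4}, and Theorem \ref{counter} in Section \ref{sec5}.

\section{Preliminaries}\label{sec2}

Dividing $w$ by $c$, we take $c=1$ in the theorems. We write $f\asymp g$ when $f/g$ lies between positive constants. The matrix $A(\xi)=Da(\xi)$ is symmetric and comparable to $|\xi|^{p-2}I$, and $A(\xi)\xi=(p-1)a(\xi)$. We also use
\[
\ip x\xi\le H_0(x)H(\xi),\qquad H(\nabla H_0)=H_0(\nabla H)=1,\qquad\nabla H(\nabla H_0(x))=x/H_0(x).
\]
For sets of finite perimeter and $BV$ functions we refer to \cite{AFP}.

\subsection{Local estimates and the flux measure}
A \emph{solution} in a relatively open set $D\subset\Cb$ is a weak solution of $\divg a(\nabla w)=0$ for test functions with compact support in $D$. This includes the conormal condition on $\partial\C$. The comparison principle on bounded $D$ follows by testing with $(w_1-w_2-\e)_+$.

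If $\C\ne\R^n$, then in suitable coordinates $\C=\{x_n>f_\C(x')\}$ with $f_\C$ convex and Lipschitz. Flattening and even reflection turn conormal problems into interior equations with measurable coefficients. Hence the following hold up to $\partial\C$, with scale-invariant constants that depend on $\C$ only through the Lipschitz constant: continuity and Harnack's inequality for solutions \cite{Se1,Tr}, and the local maximum principle and the weak and full Harnack inequalities for linear uniformly elliptic equations \cite[Chapter 8]{GT}. We also use the local $C^{1,\gamma}$ estimates for bounded solutions, in the interior \cite{DiB} and at smooth boundaries with Dirichlet or conormal data \cite{Lie}.

\begin{lemma}\label{harnack}
Let $z\in\Cb$ and $w\ge0$. Suppose that $-\int_\C\ip{a(\nabla w)}{\nabla\varphi}=\int\varphi\,d\lambda$ for all $\varphi\in C^\infty_c(B_{2r}(z))$, where $\lambda\ge0$ and $\lambda(B_s(x))\le Ms^{n-1}$ for all balls. Then $w$ is continuous in $\Cb\cap B_{2r}(z)$, and $\sup w\le C(\inf w+r)$ on $\Cb\cap B_r(z)$, with $C=C(n,p,H,\C,M)$.
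\end{lemma}

\begin{proof}
The growth bound survives flattening and reflection. By \cite{MZ} it gives $\int|\varphi|\,d\lambda\le C\int|\nabla\varphi|$. By the Hahn--Banach theorem, $\lambda=\divg F$ with $|F|\le C$. After rescaling to $r=1$, apply the Harnack inequality of \cite{Se1,Tr} to the equation in which $F$ is subtracted from the flux.
\end{proof}

Let $w$ be a potential of $K$ and $U=\Cb\setminus K$. By comparison $U$ has no bounded component, so $U$ and $U\cap\C$ are connected. Put
\[
T_\e=\min\{w/\e,1\},\qquad d\mu_\e=\e^{-1}\mathbf 1_{\{0<w<\e\}}H(\nabla w)^p\,dx .
\]
Testing with $\varphi\min\{(w-s)_+/\e,1\}$ and letting $s\to0$ gives
\begin{equation}\label{mue}
\int\varphi\,d\mu_\e=-\int_\C T_\e\ip{a(\nabla w)}{\nabla\varphi}\,dx .
\end{equation}
Hence $\mu_\e$ converges weakly to a measure $\mu\ge0$ supported in $K\cap\overline U$, and
\begin{equation}\label{mu}
\int\varphi\,d\mu=-\int_\C\ip{a(\nabla w)}{\nabla\varphi}\,dx
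\end{equation}
for continuous $\varphi\in W^{1,p}$ with compact support. The total flux $\Lambda=\mu(\Cb)$ is positive, since otherwise Harnack's inequality would give $w\equiv0$. When $K$ has finite perimeter in $\C$, let $\sigma=H(\nu)\Hm|_{\partial^*K\cap\C}$. Then \eqref{weak} says that $\mu=\sigma$.

\subsection{A Bochner inequality}
For $\rho>0$, on the set $\{w<g_\rho(\infty)\}$ we define
\[
v=g_\rho^{-1}(w),\qquad Q_\rho=H(\nabla v)=(v/\rho)^mH(\nabla w),\qquad\mathcal A=(v/\rho)^{2-pm}A(\nabla v).
\]
Up to a constant factor, $P=Q_\rho^p$ is the usual $P$-function. The field $V=a(\nabla v)=(v/\rho)^{n-1}a(\nabla w)$ satisfies $\divg V=(n-1)P/v$ in $U\cap\C$. Put
\[
\beta=\frac{n-p}{n-1},\qquad h(s)=\int_1^st^{\beta-1}\,dt .
\]

\begin{lemma}\label{bochner}
Suppose that $H$ is smooth away from $0$ and that $w$ is a smooth solution with $\nabla w\ne0$. Then the vector fields $A(\nabla w)\nabla\big(H(\nabla w)^p\big)$ and $\mathcal A\nabla h(Q_\rho)$ have nonnegative divergence. On a smooth convex boundary where $a(\nabla w)$ is tangent, their outer normal components are nonpositive.
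\end{lemma}

\begin{proof}
Write $A=A(\nabla v)$ and $S=DV=AD^2v$. Then
\begin{equation}\label{SV}
SV=\tfrac1pA\nabla P,\qquad\divg(SV)=\tr S^2+\ip V{\nabla\divg V}.
\end{equation}
The map $S$ is self-adjoint for the scalar product $(X,Y)=\ip X{A^{-1}Y}$, and $(V,V)=P/(p-1)$. For $e=V/\|V\|$ we have
\[
s:=(Se,e)=\frac{(p-1)\ip V{\nabla P}}{pP},\qquad\|Se\|^2=\frac{(p-1)\ip{A\nabla P}{\nabla P}}{p^2P}\ge s^2 .
\]
The Cauchy--Schwarz inequality on $e^\perp$ and $\tr S=(n-1)P/v$ give
\[
\tr S^2\ge2\|Se\|^2-s^2+\frac{(\tr S-s)^2}{n-1}\ge\frac n{n-1}\|Se\|^2-\frac{2sP}v+\frac{(n-1)P^2}{v^2}.
\]
Also $\ip V{\nabla\divg V}=(n-1)\big(\ip V{\nabla P}/v-P^2/v^2\big)$ and $A\nabla v=(p-1)V$. Thus
\[
\divg(A\nabla P)-\frac{pm-2}v\ip{A\nabla v}{\nabla P}\ge\Big(1-\frac\beta p\Big)\frac{\ip{A\nabla P}{\nabla P}}P,
\]
which is equivalent to $\divg(\mathcal A\nabla h(Q_\rho))\ge0$. For the first field, use \eqref{SV} with $w$ in place of $v$; then $\divg V=0$ and $\tr S^2\ge0$. On the boundary, differentiating $\ip V\nu=0$ along $V$ gives $\ip{SV}\nu=-\ip V{D_V\nu}\le0$.
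\end{proof}

\section{Regularity and asymptotic behavior}\label{sec3}

We first carry Lemma \ref{bochner} over to a nonsmooth cone. The approximation follows \cite[Section 2]{CL}.

\begin{lemma}\label{reg}
Let $w$ be a potential of $K$.

{\rm(i)} If $z\in\Cb$ and $B_{2r}(z)\cap K=\emptyset$, then $|\nabla w|\le Cr^{-1}\osc_{\C\cap B_{2r}(z)}w$ in $\C\cap B_r(z)$.

{\rm(ii)} Let $\rho,\tau>0$ and $D=\{0<w<g_\rho(\infty)\}$. Then $\Phi=(h(Q_\rho)-h(\tau))_+$ belongs to $L^\infty_{\rm loc}(D)\cap W^{1,2}_{\rm loc}(D)$. Moreover $\int_\C\ip{\mathcal A\nabla\Phi}{\nabla\varphi}\le0$ for all Lipschitz $\varphi\ge0$ with compact support in $D$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Approximation. Mollifying $f_\C$ and lowering it slightly, we get smooth convex epigraphs $\C_j\supset\C$ that converge to $\C$ and have the same Lipschitz bound. (If $\C=\R^n$, take $\C_j=\R^n$.) Take smooth $1$-homogeneous $H_j\to H$ in $C^2(S^{n-1})$, with associated fields $a_j$. Let $B=B_{3r/2}(z)$, and extend $w$ from $\C\cap B$ to a function in $W^{1,p}(B)$ with the same bounds.

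Let $w_j$ minimize $\int_{\C_j\cap B}H_j(\nabla\,\cdot)^p$ with $w_j=w$ on $\partial B\cap\C_j$. It has the same bounds as $w$ and bounded energy. Testing both equations with $w_j-w$ gives
\[
\int_{\C_j\cap B}\ip{a_j(\nabla w_j)-a_j(\nabla w)}{\nabla(w_j-w)}\to0,
\]
because $a_j\to a$ and $|(\C_j\setminus\C)\cap B|\to0$. So $w_j\to w$ in $W^{1,p}(\C\cap B)$. By \cite{Lie}, $w_j\in C^1(\overline{\C_j}\cap B)$. By Schauder theory it is smooth, up to $\partial\C_j$, wherever $\nabla w_j\neq0$.

\textbf{Step 2:} Proof of (i). By Lemma \ref{bochner}, for each $\tau>0$ the function $(H_j(\nabla w_j)^{2p-2}-\tau)_+$ is a conormal subsolution for the uniformly elliptic matrix $H_j(\nabla w_j)^{2-p}Da_j(\nabla w_j)$. (Take the identity matrix where $\nabla w_j=0$.) The local maximum principle with exponent $p/(2p-2)$, followed by $\tau\to0$, gives
\[
\sup_{\C_j\cap B_r(z)}|\nabla w_j|^p\le Cr^{-n}\int_{\C_j\cap B}|\nabla w_j|^p .
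\]
Let $j\to\infty$ and use Caccioppoli's inequality for $w$.

\textbf{Step 3:} Proof of (ii). The claim is local, so let $\overline B\cap\Cb\subset D$. Define $Q_j,\Phi_j,\mathcal A_j$ from $w_j$ and $H_j$. On $\C_j\cap B_r(z)$ the $Q_j$ are uniformly bounded, and the $\mathcal A_j$ are uniformly elliptic on $\{Q_j>\tau/2\}$. By Lemma \ref{bochner} each $\Phi_j$ is a conormal subsolution, so Caccioppoli's inequality bounds $\Phi_j$ in $W^{1,2}(\C_j\cap B_{r/2}(z))$. Let $\chi$ be continuous and bounded, equal to $0$ on $[0,\tau/2]$ and to $1$ on $[\tau,\infty)$. Along a subsequence, $\chi(Q_j)\mathcal A_j\to\chi(Q_\rho)\mathcal A$ boundedly a.e.\ and $\nabla\Phi_j\rightharpoonup\nabla\Phi$ in $L^2$. Hence the inequality passes to the limit.
\end{proof}

Let $\alpha=1-m=\frac{p-n}{p-1}$. Put $\Gamma(r)=r^\alpha/\alpha$ if $p\ne n$, and $\Gamma(r)=\log r$ if $p=n$. For $\gamma\ge0$, the function $\gamma\Gamma(H_0)+b$ is a solution in $\Cb\setminus\{0\}$. Let $S_r=\Cb\cap\{H_0=r\}$ and $E_r=\C\cap\{r<H_0<2r\}$. Let $\eta_r=\eta(H_0/r)$, where $\eta$ is smooth, $\eta=1$ on $[0,1]$ and $\eta=0$ on $[2,\infty)$. For large $r$, \eqref{mu} gives
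\begin{equation}\label{flux}
\Lambda=-\int_\C\ip{a(\nabla w)}{\nabla\eta_r}\le Cr^{n-1}\sup_{E_r}|\nabla w|^{p-1}.
\end{equation}
The next result is of the type proved in \cite{KV}.

\begin{theorem}[Asymptotic behavior]\label{asy}
Let $w$ be a potential of $K$ and $\ell=\sup w$. Then $w<\ell$. As $|x|\to\infty$ we have $w\to\ell$ and $|\nabla w|=O(H_0^{-m})$, and the following hold.

{\rm(i)} If $p<n$, then $\ell<\infty$ and $\ell-w\asymp H_0^\alpha$.

{\rm(ii)} If $p\ge n$, then $w=\gamma\Gamma(H_0)+b+q$ with $\gamma>0$, $b\in\R$, $q\to0$ and $\int_{E_r}|\nabla q|=o(r^{n-1})$.
\end{theorem}

\begin{proof}
Fix $r_0>1$ with $K\subset\{H_0<r_0\}$.

\textbf{Step 1:} The limit. Suppose that $\ell'=\liminf_{|x|\to\infty}w$ is finite. Harnack's inequality for $w-\ell'+\e$ gives $w\le\ell'+C\e$ on arbitrarily large $S_r$, and hence everywhere by comparison. So in all cases $w\to\ell$. If $\ell<\infty$, Harnack's inequality for $\ell-w$ in $U$ gives $w<\ell$.

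\textbf{Step 2:} The case $p<n$. Here $\Gamma$ is bounded above on $[r_0,\infty)$. If $\ell=\infty$, comparison would give $w\ge\gamma(\Gamma(H_0)-\Gamma(r_0))$ for every $\gamma>0$, which is absurd. Comparison with the functions $\ell+\gamma\Gamma(H_0)$ proves (i), and Lemma \ref{reg}(i) gives the gradient bound.

\textbf{Step 3:} The case $p\ge n$. If $\ell<\infty$, then $|\nabla w|=o(1/|x|)$, contradicting \eqref{flux}. So $\ell=\infty$, and $\underline w(r)=\min_{S_r}w$ is nondecreasing for $r\ge r_0$. By comparison on annuli, $\underline w$ is a concave function of $\Gamma(r)$. Let $\gamma\ge0$ be its limiting slope. Harnack's inequality for $w-\underline w(r/4)$ bounds the oscillation of $w$ on $\{r/2\le H_0\le4r\}$ by $C(\gamma+o(1))r^\alpha$. Hence $|\nabla w|\le C(\gamma+o(1))H_0^{-m}$, and $\gamma>0$ by \eqref{flux}.

For large $|x|$, the difference $f=w-\gamma\Gamma(H_0)$ now solves a linear conormal problem with matrix $\int_0^1A(\gamma\nabla\Gamma(H_0)+t\nabla f)\,dt\asymp H_0^{-m(p-2)}I$. By concavity, $f$ is bounded below and $\min_{S_r}f=o(\Gamma(r))$. So $f=o(\Gamma(H_0))$ by Harnack's inequality. Comparing $w$ with $(\gamma+\e)\Gamma(H_0)+\max_{S_{r_0}}f$ and letting $\e\to0$ shows that $f$ is bounded. Let $b=\liminf_{|x|\to\infty} f$. Harnack's inequality for $f-b+\e$ and comparison on annuli give $f\to b$. Finally, Caccioppoli's inequality gives $\int_{E_r}|\nabla f|^2=o(r^{n-2})$.
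\end{proof}

In particular $\{w\le\e\}$ is compact for $\e<\ell$, and \eqref{mue} gives $\mu_\e(\Cb)=\Lambda$. In other words, $w$ pushes the measure $H(\nabla w)^pdx$ forward to $\Lambda\,dt$ on $(0,\ell)$. For $f$ locally bounded in $U$, we let $[f](t)$ denote the density of the push-forward of $fH(\nabla w)^pdx$. Thus $[1]=\Lambda$.

\section{The proof of Theorems \ref{main} and \ref{level}}\label{sec4}

We reduce both theorems to two conditions, required along some sequence $\e\to0$:
\begin{align}
&\int h(H(\nabla w))_+\,d\mu_\e\to0,\tag{A}\label{A}\\
&\int\ip X{\nabla w}\,d\mu_\e\to\int_K\divg X\,dx\quad\text{for all }X\in C^1(\R^n;\R^n)\text{ tangent to }\partial\C.\tag{B}\label{B}
\end{align}
We begin with a substitute for the maximum principle. For $\rho>0$ let
\[
t_*=\min\{\ell,g_\rho(\infty)\},\qquad\psi(t)=\int_\rho^{g_\rho^{-1}(t)}(s/\rho)^{m-2}\,ds .
\]

\begin{lemma}\label{convex}
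Assume \eqref{A}. Let $\tau>1$ and $\Phi=(h(Q_\rho)-h(\tau))_+$.

{\rm(i)} $[\Phi]=I\circ\psi$ a.e.\ on $(0,t_*)$, where $I$ is convex and nondecreasing and $I(0+)=0$.

{\rm(ii)} If $0<t_0<t_1<t_*$ and $Q_\rho\le\tau$ on $\{t_0<w<t_1\}$, then $Q_\rho\le\tau$ on $\{0<w<t_1\}$.

{\rm(iii)} $w$ is Lipschitz in $\Cb$.
\end{lemma}

\begin{proof}
One checks that $\mathcal A\nabla(\psi(w))=(p-1)a(\nabla w)$. Let $0\le\zeta\in C_c^\infty((0,\psi(t_*)))$. Use $\zeta(\psi(w))$ as a test function in Lemma \ref{reg}(ii), and $\zeta'(\psi(w))\Phi$ in the equation for $w$. This gives
\[
0\ge\int_\C\zeta'(\psi(w))\ip{a(\nabla w)}{\nabla\Phi}\,dx=-\int_0^{t_*}\zeta''(\psi(t))\,[\Phi](t)\,\psi'(t)\,dt .
\]
So $I=[\Phi]\circ\psi^{-1}\ge0$ agrees a.e.\ with a convex function. Near $K$ we have $k:=(v/\rho)^m\le\tau$, and therefore
\[
\Phi\le\big(h(kH(\nabla w))-h(k)\big)_+=k^\beta h(H(\nabla w))_+ .
\]
By \eqref{A}, $\e^{-1}\int_0^\e[\Phi]\,dt\to0$ along the sequence. Hence $I(0+)=0$, and $I$ is nondecreasing. This proves (i).

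In (ii), $I$ vanishes on $(\psi(t_0),\psi(t_1))$, hence on $(0,\psi(t_1))$. For (iii), Lemma \ref{reg}(i) shows that the hypothesis of (ii) holds for large $\tau$. So $\nabla w$ is bounded near $K$, and it is bounded elsewhere by Lemma \ref{reg}(i) and Theorem \ref{asy}.
\end{proof}

\begin{lemma}\label{AB}
The hypotheses of either Theorem \ref{main} or Theorem \ref{level} imply \eqref{A} and \eqref{B}.
\end{lemma}

\begin{proof}
Assume first \eqref{mean}. Since $s^ph(s)_+\le s^p(s-1)_+\le s|s^p-1|$, we get \eqref{A}. The left side of \eqref{B} differs by $o(1)$ from $\int_\C\ip X{\nabla T_\e}=\int_\C(1-T_\e)\divg X$, which tends to $\int_K\divg X$. (If $H(\nabla w)\to1$ at $K$, then \eqref{mean} holds because $\mu_\e(\Cb)=\Lambda$.)

Now assume the hypotheses of Theorem \ref{main}, so that $\mu=\sigma$.

\textbf{Step 1:} Linear growth. If $p\le n$, Lemma \ref{harnack} gives $w\le C\dist(\cdot,K)$, so $w$ is Lipschitz by Lemma \ref{reg}(i). If $p>n$, fix $z\in\partial^*K\cap\C$. Then $\mu(B_{2r}(z))\le Cr^{n-1}$ for small $r$. Testing \eqref{mu} with $\chi^p(w+r)^{1-p}$, where $\chi$ is a cutoff for $B_r(z)$, gives
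\[
\int_{B_r(z)}|\nabla\log(w+r)|^p\le Cr^{n-p}.
\]
By Morrey's inequality, $w\le Cr$ on $B_r(z)$.

\textbf{Step 2:} Blow-up. Fix $z\in\partial^*K\cap\C$, with normal $\nu$, and put $w^\e(y)=w(z+\e y)/\e$. By Step 1 and Caccioppoli's inequality, $\{w^\e\}$ is bounded in $W^{1,p}_{\rm loc}$ and precompact in $C^0_{\rm loc}$. Any limit $w^0$ satisfies $0\le w^0\le C|y|$. By De Giorgi's theorem, $w^0=0$ on $\{\ip y\nu\le0\}$, and the rescalings of $\mu$ converge to $H(\nu)\Hm|_{\nu^\perp}$. Testing with $\chi\,(w^\e-w^0)$, for a cutoff $\chi$, shows that the gradients converge in $L^p_{\rm loc}$. Hence $\divg a(\nabla w^0)=H(\nu)\Hm|_{\nu^\perp}$.

The boundary estimate of \cite{Lie}, applied on half-balls of radius $L$, bounds the $C^\gamma$ seminorm of $\nabla w^0$ there by $CL^{-\gamma}$. So $w^0$ is linear in the half-space, and the equation forces $w^0=\ip y\nu_+/H(\nu)$.

\textbf{Step 3:} We claim that for $\phi\in C_c(\R^n)$ and bounded continuous $\Theta$,
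\begin{equation}\label{young}
\int\phi\,\Theta(\nabla w)\,d\mu_\e\to\int\phi\,\Theta\big(\nu/H(\nu)\big)\,d\mu .
\end{equation}
Since $\mu_\e\rightharpoonup\mu$, it suffices to prove ``$\liminf\ge$'' for $\phi,\Theta\ge0$, and then to apply this also to $\sup\Theta-\Theta$. Fix $L>\max_{S^{n-1}}H$. By Fubini's theorem,
\[
\int\phi\,\Theta(\nabla w)\,d\mu_\e\ge\int\bigg(\int_{B_{L\e}(z)}\frac{\phi(x)\Theta(\nabla w(x))}{\mu(B_{L\e}(x))}\,d\mu_\e(x)\bigg)d\mu(z).
\]
Put $x=z+\e y$. By Step 2 and Fatou's lemma, the lower limit of the inner integral is at least
\[
\phi(z)\,\Theta\big(\nu/H(\nu)\big)\int_{B_L(0)\cap\{0<\ip y\nu<H(\nu)\}}\frac{dy}{H(\nu)\,\Hm(\nu^\perp\cap B_L(y))}.
\]
The last integral equals $1$, because the slice of $B_L(0)$ at height $\ip y\nu$ is congruent to $\nu^\perp\cap B_L(y)$. Fatou's lemma in $z$ proves \eqref{young}.

The function $h(H(\nabla w))_+$ is bounded. For $p\le n$ this follows from Step 1, and for $p>n$ it follows from $\beta<0$. So \eqref{young} gives \eqref{A}. Then $w$ is Lipschitz by Lemma \ref{convex}, and we may take $\Theta(\xi)=\xi_i$ in \eqref{young}. With the Gauss--Green formula this gives \eqref{B}.
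\end{proof}

From now on we assume only \eqref{A} and \eqref{B}, and we set
\begin{equation}\label{R}
R=n|K|/\Lambda .
\end{equation}
A Poho\v zaev identity determines the constants in Theorem \ref{asy}.

\begin{lemma}\label{poho}
If $p<n$, then $\ell=g_R(\infty)$. If $p=n$, then $\gamma=R$. If $p>n$, then $b=-R/\alpha$.
\end{lemma}

\begin{proof}
Write $a=a(\nabla w)$ and $\mathcal T=\frac1pH(\nabla w)^px-\ip x{\nabla w}a$. For $\zeta\in C_c^\infty(\R^n\setminus K)$ and small $t$, the map $x\mapsto x+t\zeta(x)x$ preserves $\C$. Since $w$ minimizes the energy locally in $U$, differentiating in $t$ gives
\[
\int_\C\Big(\frac{n-p}pH(\nabla w)^p\zeta+\ip{\mathcal T}{\nabla\zeta}\Big)dx=0 .
\]
As $w$ is Lipschitz, we may take $\zeta=\eta_rT_\e$ by approximation. We have $\ip{\mathcal T}{\nabla w}=-\frac{p-1}pH(\nabla w)^p\ip x{\nabla w}$, and $\int\eta_rH(\nabla w)^p=-\int w\ip a{\nabla\eta_r}$ by \eqref{mu}. So \eqref{B} with $X=x$ yields, for large $r$,
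\begin{equation}\label{J}
\int_\C\Big\langle\mathcal T-\frac{n-p}p\,w\,a,\nabla\eta_r\Big\rangle dx=\frac{p-1}p\,n|K|=\frac{p-1}pR\Lambda .
\end{equation}
Let $r\to\infty$ and use \eqref{flux}. If $p<n$, the term with $\mathcal T$ is $O(r^\alpha)$, so the left side tends to $\frac{n-p}p\ell\Lambda$. Thus $\ell=\frac{p-1}{n-p}R=g_R(\infty)$.

If $p\ge n$, then on $E_r$
\[
\mathcal T=-\frac{p-1}p\,\gamma H_0^\alpha\,a+O(r^{2-n}|\nabla q|),
\]
and the error contributes $o(1)$ to \eqref{J}. The function $\frac{p-1}p\gamma H_0^\alpha+\frac{n-p}pw$ equals $\frac{p-1}p\gamma$ if $p=n$, and tends to $\frac{n-p}pb$ if $p>n$. The remaining two claims follow.
\end{proof}

{\bf The $P$-function.} By Lemma \ref{poho}, $v=g_R^{-1}(w)$ and $Q_R$ are defined on all of $\C$.

\begin{proposition}\label{Pf}
$Q_R\le1$ in $U\cap\C$.
\end{proposition}

\begin{proof}
Fix $\tau>1$ and apply Lemma \ref{convex} with $\rho=R$. It suffices to show that $I\equiv0$.

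If $p\le n$, Theorem \ref{asy} and Lemma \ref{poho} give $v\asymp H_0$ at infinity. So $Q_R$ is bounded, and hence so is $I$. Since $m\ge1$, the function $I$ is defined on $(0,\infty)$. A bounded convex nondecreasing function there is constant, so $I\equiv0$.

If $p>n$, then $R^mv^\alpha=\alpha w+R=\gamma H_0^\alpha+o(1)$. With $\lambda^\alpha=\gamma R^{-m}$ this gives $v=\lambda H_0(1+o(r^{-\alpha}))$ on $E_r$, and
\[
Q_R=\lambda+o(r^{-\alpha})+O(r^m|\nabla q|),\qquad\text{so}\qquad\int_{E_r}|Q_R-\lambda|\,H(\nabla w)^p\,dx=o(1).
\]
Here we used $n-mp=\alpha$. Put $I_\infty=\Lambda(h(\lambda)-h(\tau))_+$. Since $w\asymp H_0^\alpha$ at infinity and $\Phi$ is a Lipschitz function of $Q_R$, we get $\int_T^{2T}|[\Phi]-I_\infty|\,dt\to0$ as $T\to\infty$. Hence $I(\psi(t_k))=I_\infty+o(1/t_k)$ along some sequence $t_k\to\infty$.

On the other hand, $\psi_\infty=\psi(\infty)$ is finite and $\psi_\infty-\psi(t)\asymp1/t$ for large $t$. So $I(\psi_\infty-)=I_\infty$, and convexity gives $I(s)\le I_\infty s/\psi_\infty$. Taking $s=\psi(t_k)$, we find $I_\infty/t_k=o(1/t_k)$. Thus $I_\infty=0$ and $I\equiv0$.
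\end{proof}

Next we turn a gradient bound into a bound on the mean curvature of $K$.

\begin{lemma}\label{touch}
Suppose that $Q_\rho\le1$ on $\{0<w<t_1\}$ for some $\rho>0$ and $t_1\in(0,t_*)$.

{\rm(i)} $K$ has finite perimeter in $\C$, and $\sigma\le\mu$.

{\rm(ii)} Let $z\in K\cap\overline U$. Let $f$ be $C^2$ near $z$, with $f(z)=0$, $\nabla f(z)\neq0$ and $f\ge0$ on $\overline U$. Put $N=\nabla H(\nabla f)$, and suppose that $z-sN(z)\in\C$ for some $s>0$. Then $\divg N(z)\ge(n-1)/\rho$.
\end{lemma}

\begin{proof}
Since $H(\nabla w)\le1$ near $K$, \eqref{B} gives $\int_K\divg X\le\int H_0(X)\,d\mu$ for all $X\in C^1_c(\C;\R^n)$. This proves (i).

For (ii), add $|x-z|^4$ to $f$ and work in a small ball $B$ around $z$. There $x-sN(x)\in\C$, so $\ip N{\nu_\C}\ge0$ on $\partial\C\cap B$ by convexity. For small $t>0$, the sets $U_t=U\cap B\cap\{f<t\}$ have positive measure, and they shrink to $z$ as $t\to0$. Let $\phi=(t-f)_+$, multiplied by a cutoff in $B$ that equals $1$ near $z$. The Gauss--Green formula and (i) give
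\[
\int_{U_t}\big(\phi\divg N-H(\nabla f)\big)=\int_U\divg(\phi N)\ge-\int\phi\,d\sigma\ge-\int\phi\,d\mu .
\]
Write $Q=Q_\rho$. Testing \eqref{mu} with $(v/\rho)^{n-1}\phi$ gives
\[
\int\phi\,d\mu=\int_{U_t}\Big(\ip V{\nabla f}-\frac{n-1}v\,\phi\,Q^p\Big),\qquad\text{where }\ip V{\nabla f}\le Q^{p-1}H(\nabla f).
\]
Combining the two displays, we obtain
\[
\int_{U_t}\phi\Big(\divg N-\frac{n-1}v\Big)\ge\int_{U_t}\Big((1-Q^{p-1})H(\nabla f)-\frac{n-1}v\,\phi\,(1-Q^p)\Big).
\]
On $U_t$ we have $0<\phi\le t$ and $0\le1-Q^p\le\frac p{p-1}(1-Q^{p-1})$. So the right side is nonnegative for small $t$. Divide by $\int_{U_t}\phi$ and let $t\to0$.
\end{proof}

\begin{proposition}[Heintze--Karcher type inequality]\label{HK}
Under the hypothesis of Lemma \ref{touch}, $n|K|\le\rho\Lambda$.
\end{proposition}

\begin{proof}
Let $d(y)=\min_{z\in\overline U}H_0(z-y)$ and $\varrho=\rho-d$. In the open set $G=\C\setminus\overline U$, the function $\varrho$ is locally semiconvex, since locally it is a supremum of uniformly $C^2$ functions. By Alexandrov's theorem it is twice differentiable a.e.\ in $G$.

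\textbf{Step 1:} A pointwise inequality. Let $y\in G$ be such a point, and let $z\in K\cap\overline U$ realize $d=d(y)$. Then $\xi=\nabla\varrho(y)=\nabla H_0(z-y)$, so $H(\xi)=1$ and $N(y):=\nabla H(\xi)=(z-y)/d$. Put $\kappa=\frac1{n-1}\tr(D^2H(\xi)D^2\varrho(y))$.

Let $\pi$ be the second order Taylor polynomial of $\varrho$ at $y$, plus $\e|\cdot-y|^2$. For $\theta\in\R$ put
\[
Y(x)=y+\theta(x-z),\qquad f(x)=H_0(x-Y(x))+\pi(Y(x))-\rho .
\]
For $x\in\overline U$ near $z$ we have $f(x)\ge d(Y(x))+\varrho(Y(x))-\rho=0$. Moreover $f(z)=0$, $\nabla f(z)=\xi$ and $z-d\,\nabla H(\xi)=y\in\C$. Apply Lemma \ref{touch}(ii), use $\divg(x/H_0)=(n-1)/H_0$, and let $\e\to0$:
\[
(1-\theta)^2/d+\theta^2\kappa\ge1/\rho .
\]
The choice $\theta=1$ gives $\kappa>0$. The choice $\theta=1/(1+d\kappa)$ then gives $\kappa\varrho(y)\ge1$. In particular $0\le\varrho\le\rho$ in $G$.

\textbf{Step 2:} An integral inequality. The map $a_2=\frac12\nabla(H^2)$ is Lipschitz, with $Da_2=\nabla H\otimes\nabla H+HD^2H>0$, and $N=a_2(\nabla\varrho)$ a.e. Since $\varrho$ is affine on the segment $[y,z]$, we have $\tr(Da_2(\xi)D^2\varrho(y))=(n-1)\kappa$. For the mollifications $\varrho_\e$, the functions $\divg a_2(\nabla\varrho_\e)$ are locally bounded below and converge a.e.\ to $(n-1)\kappa$. By Fatou's lemma, $\divg N\ge(n-1)\kappa$ in distributions. By Step 1, $\divg(\varrho N)\ge n$ in $G$.

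Let $\phi\ge0$ be Lipschitz with compact support in $\Cb\setminus\overline U$. If $\C\ne\R^n$, the function $\delta=\dist(\cdot,\partial\C)$ is concave on $\Cb$, so $-\ip N{\nabla\delta}\le\delta/d$ a.e.\ in $G$. Test with $\phi\min\{\delta/s,1\}$. The term produced by the cutoff is at most $C|\{\delta<s\}\cap\operatorname{supp}\phi|$, which tends to $0$ with $s$. Therefore
\begin{equation}\label{phi}
n\int_\C\phi\le-\int_\C\varrho\ip N{\nabla\phi}\le\rho\int_\C H(-\nabla\phi).
\end{equation}

\textbf{Step 3:} A lower density bound. For $z\in\overline U$ let $\vartheta(r)=|U\cap B_r(z)|>0$. Since $w$ is Lipschitz, radial test functions in \eqref{mu} give $\mu(B_r(z))\le C\vartheta'(r)$ for a.e.\ $r$. As $\sigma\le\mu$, we get $\Per(U\cap B_r(z);\C)\le C\vartheta'(r)$. The relative isoperimetric inequality in $\C$ gives $\vartheta^{(n-1)/n}\le C\vartheta'$. Hence $\vartheta(r)\ge r^n/C$.

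\textbf{Step 4:} Conclusion. Take $0\le k\in C_c^\infty(B_2(0))$ with $k\ge1$ on $B_1(0)$, and set
\[
\chi_\e(x)=\int_Kk\Big(\frac{x-y}\e\Big)dy\Big/\int_\C k\Big(\frac{x-y}\e\Big)dy,\qquad x\in\Cb .
\]
By Step 3, $\chi_\e\le1-2s$ on $\overline U$, for some $s>0$ independent of $\e$. Where $\delta>2\e$, $\chi_\e$ is an ordinary mollification of $\mathbf 1_K$. Elsewhere, Poincar\'e's inequality on the convex set $\C\cap B_{2\e}(x)$ gives $|\nabla\chi_\e(x)|\le C\e^{-n}\sigma(B_{2\e}(x))$. Since $\sigma(\{\delta<4\e\})\to0$, it follows that $\limsup\int_\C H(-\nabla\chi_\e)\le\sigma(\C)$.

Write $\chi_\e=s\phi_\e+(1-s)\tilde\phi_\e$ with $\phi_\e=(\chi_\e-1+s)_+/s$. Both $\phi_\e$ and $\tilde\phi_\e$ tend to $\mathbf 1_K$ in $L^1$, and
\[
H(-\nabla\chi_\e)=sH(-\nabla\phi_\e)+(1-s)H(-\nabla\tilde\phi_\e)\quad\text{a.e.}
\]
Lower semicontinuity for $\tilde\phi_\e$ gives $\limsup\int_\C H(-\nabla\phi_\e)\le\sigma(\C)\le\Lambda$. The function $\phi_\e$ is admissible in \eqref{phi}, and letting $\e\to0$ finishes the proof.
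\end{proof}

\begin{proof}[\textbf{Proof of Theorems \ref{main} and \ref{level}}]
By Lemma \ref{AB} and Proposition \ref{Pf}, $Q_R\le1$. Suppose that $Q_R\not\equiv1$ in $U\cap\C$. By Lemma \ref{reg}(ii), the function $-h(\max\{Q_R,\frac12\})\ge0$ is a conormal supersolution of a locally uniformly elliptic equation in $U$. (Replace $\mathcal A$ by the identity where $Q_R\le\frac12$.) Fix $0<t_0<t_1<\ell$. Since $U$ is connected, the weak Harnack inequality shows that $\sup Q_R<1$ on $\{t_0<w<t_1\}$. So $Q_\rho\le1$ on this set for some $\rho<R$ close to $R$. By Lemma \ref{convex}(ii), $Q_\rho\le1$ on $\{0<w<t_1\}$. Proposition \ref{HK} then gives $n|K|\le\rho\Lambda<R\Lambda$, contradicting \eqref{R}.

Hence $H(\nabla v)\equiv1$ in $U\cap\C$, where $v=g_R^{-1}(w)$. The equation is nondegenerate there, so $v\in W^{2,2}_{\rm loc}$. The matrix $S=DV$ satisfies $SV=0$ and $\tr S=(n-1)/v$. The identity
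\[
\divg\big(SV-(\tr S)V\big)=\tr S^2-(\tr S)^2
\]
holds for $W^{1,2}$ fields, and it gives $\tr S^2=(n-1)/v^2$. This is equality in the Cauchy--Schwarz inequality used in Lemma \ref{bochner}, so $SX=X/v$ whenever $\ip X{\nabla v}=0$. Therefore $D(vV)=I$, and $vV=x-x_0$ on the connected set $U\cap\C$. Since $H_0(V)=1$, we get $v=H_0(x-x_0)$ there.

The conormal condition now reads $\ip{x_0}{\nu_\C}=0$ a.e.\ on $\partial\C\setminus K$. By homogeneity it holds a.e.\ on $\partial\C$, which means that $x_0\in\mathcal V$. Finally, $U\cap\C$ is open and closed in the connected set $\C\cap\{H_0(x-x_0)>R\}$, so the two sets coincide. By continuity, \eqref{model} holds.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor}}]
Let $w=1-u$. Testing with $(u-1)_+$ shows that $w\ge0$. The derivation of \eqref{mu} applies and gives a measure $\mu\ge0$ supported in $\overline\Sigma$. By the divergence theorem, $\mu|_\C=c^{p-1}\Hm|_\Sigma$. We must show that the edge $E=\overline\Sigma\cap\partial\C$ carries no flux.

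Let $x\in\Cb$ with $r=\dist(x,E)>0$ small. Since $\overline\Sigma$ is a Lipschitz hypersurface with boundary $E$, there is $y\in\Sigma$ with $|x-y|\le2r$ and $\dist(y,E)\ge r/C$. Fix a unit vector $e\in\C$. Points of $\Cb+te$ are at distance at least $t/C$ from $\partial\C$. So the polygonal path through $x$, $x+re$, $y+re$, $y$ stays at distance at least $r/C$ from $E$. Applying Lemma \ref{harnack} on a bounded number of balls along this path gives $w(x)\le C(w(y)+r)=Cr$.

Thus $w$ is continuous on $\Cb$, and Caccioppoli's inequality gives $\mu(B_r(z))\le Cr^{n-1}$ for $z\in E$. As $\Hm(E)=0$, we get $\mu(E)=0$. Every component of $\C\setminus\overline\Omega$ borders on $\Sigma$, where $\nabla w\ne0$. So $w>0$ in $\C\setminus\overline\Omega$ by Harnack's inequality, and Theorem \ref{main} applies to $K=\{w=0\}$. The radius is determined by $1=c\,g_R(\infty)$.
\end{proof}

\section{The proof of Theorem \ref{counter}}\label{sec5}

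Let $\C=\R^n$, $H=|\cdot|$ and $1<p\le2$. For a smooth compact set $K$ diffeomorphic to a closed ball, let $w_K$ be its potential, normalized as follows. If $p<n$, we require $w_K\to2g_1(\infty)$ at infinity. If $p=n=2$, we require $w_K-2\log|x|$ to be bounded near infinity. In both cases the comparison principle holds in exterior domains. Let $G_K=|\nabla w_K|$ on $\partial K$. For a ball of radius $R$ we have $G_K=2/R$. Put
\[
k(s)=\int_1^st^{1-p}\,dt,\qquad\mathcal E(K)=\int_{\partial K}k(G_K)\,G_K^{p-1}\,d\Hm .
\]
The restriction $p\le2$ enters only through $k(\infty)=\infty$.

\begin{lemma}\label{cell}
Let $D_\delta=\{y\in\R^n:y_n>-\delta(1+\sin y_1)\}$. There are $\delta_0\in(0,1)$ and $C_0,\gamma_0>0$ with the following property. For $0\le\delta\le\delta_0$ there is a unique $p$-harmonic function $W$ in $D_\delta$ that vanishes on $\partial D_\delta$ and has $W-y_n$ bounded. It depends only on $(y_1,y_n)$ and is $2\pi$-periodic in $y_1$. The value $\Xi_\delta(t)$ of $|\nabla W|$ at the boundary points with $y_1=t$ is continuous in $(\delta,t)$, and $|\Xi_\delta-1|\le C_0\delta^{\gamma_0}$. With $ds=\sqrt{1+\delta^2\cos^2t}\,dt$,
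\begin{equation}\label{ids}
\int_0^{2\pi}\Xi_\delta^{p-1}\,ds=2\pi,\qquad\int_0^{2\pi}k(\Xi_\delta)\,\Xi_\delta^{p-1}\,ds=0 .
\end{equation}
\end{lemma}

\begin{proof}
Existence follows by exhaustion, with the barriers $(y_n)_+$ and $y_n+2\delta$. Any such $W$ has bounded gradient, by the $C^{1,\gamma}$ estimates.

We need a comparison principle. Let $W_1,W_2$ be $p$-harmonic in $D_\delta$, with $W_i-y_n$ and $\nabla W_i$ bounded and one of the $|\nabla W_i|$ bounded away from $0$. Suppose that $W_1\le W_2$ on $\partial D_\delta$. For $\e>0$, the function $f=(W_1-W_2-\e(W_2-\inf W_2))_+$ is bounded and supported in a slab. Test with $fe^{-\kappa|y'|}$ and use Poincar\'e's inequality in $y_n$. This gives $\int|\nabla f|^2e^{-\kappa|y'|}\le C\kappa\int|\nabla f|^2e^{-\kappa|y'|}$, so $f=0$ once $\kappa$ is small. Hence $W_1\le W_2$.

In particular $y_n\le W\le y_n+2\delta$. Interpolation with the $C^{1,\gamma}$ estimates gives $|\nabla W-e_n|\le C_0\delta^{\gamma_0}\le\frac12$ for small $\delta$, and $\nabla W\to e_n$ as $y_n\to\infty$. Uniqueness now follows from comparison. It implies the symmetries of $W$ and, by compactness, the continuity of $\Xi$.

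The level curves of $W$ in the $(y_1,y_n)$-plane are periodic graphs. Let $G=|\nabla W|$ and let $\kappa=\divg(\nabla W/G)$ be their curvature. The equation reads $(p-1)\partial_\nu G=-\kappa G$. So for $F\in C^1$, integrating over one period,
\[
\frac d{dt}\int_{\{W=t\}}F(G)G^{p-1}\,ds=-\frac1{p-1}\int_{\{W=t\}}F'(G)G^{p-1}\kappa\,ds .
\]
This vanishes for $F=1$. It also vanishes for $F=k$, because $\int\kappa\,ds=0$ over a period. Letting $t\to\infty$ gives \eqref{ids}.
\end{proof}

Fix a continuous nondecreasing function $\delta:(1,\infty)\to(0,\delta_0]$ with $s(1-C_0\delta(s)^{\gamma_0})>1$ for all $s>1$.

\begin{lemma}\label{corr}
Suppose that $G_K>1$, and let $\eta>0$. There is a smooth compact set $K'\subset K$, diffeomorphic to $K$, such that $G_{K'}>1$, $|K\setminus K'|\le\eta$, $0\le w_{K'}-w_K\le\eta$, and
\[
\mathcal E(K')\le\mathcal E(K)+\eta,\qquad\Per(K')\ge\Per(K)+\frac18\int_{\partial K}\delta(G_K)^2\,d\Hm-\eta .
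\]
\end{lemma}

\begin{proof}
Take a Morse function $\theta$ on $\partial K$. Take a smooth function $0\le\delta_*\le\delta(G_K)$ that vanishes near the critical points of $\theta$ and satisfies $\int\delta_*^2\ge\int\delta(G_K)^2-\eta$. Let $K^\e\subset K$ be bounded by the image of
\[
X_\e(x)=x-\e\,\frac{\delta_*(x)}{|\nabla\theta(x)|}\Big(1+\sin\frac{\theta(x)}\e\Big)\nu(x),\qquad x\in\partial K .
\]
Each point of $K$ lies within $C\e$ of a ball of fixed radius contained in $K^\e$. Comparison with the potentials of these balls gives $w_{K^\e}\le C\e$ on $K$. Hence $0\le w_{K^\e}-w_K\le C\e$ everywhere.

Let $x_\e\to x$ in $\partial K$, with $\theta(x_\e)/\e\to t$ modulo $2\pi$. Rescale $w_{K^\e}$ around $x_\e$ at scale $\e$. The rescaled boundaries are uniformly $C^2$. Up to a similarity, they converge to $\partial D_{\delta_*(x)}$, with $X_\e(x_\e)$ tending to a point where $y_1=t$. By \cite{Lie}, a subsequence of the rescaled functions converges locally in $C^1$ up to the boundary. By the bound just proved, the limit differs from $G_K(x)y_n$ by a bounded function, so Lemma \ref{cell} identifies it. We conclude that, uniformly on $\partial K$,
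\[
G_{K^\e}(X_\e(x))=G_K(x)\,\Xi_{\delta_*(x)}(\theta(x)/\e)+o(1).
\]
In particular $G_{K^\e}>1$ for small $\e$.

The Jacobian of $X_\e$ is $\sqrt{1+\delta_*^2\cos^2(\theta/\e)}+o(1)$. Since $\nabla\theta\ne0$ a.e., integrals over $\partial K$ converge to their averages over the periodic variable. We have $k(G\Xi)=k(G)+G^{2-p}k(\Xi)$, so \eqref{ids} gives $\mathcal E(K^\e)\to\mathcal E(K)$. The mean of $\sqrt{1+\delta_*^2\cos^2t}$ is at least $1+\delta_*^2/8$. So $K'=K^\e$ works for small $\e$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{counter}}]
Start from $K_0=\overline{B_1(0)}$, where $G_{K_0}=2$. Obtain $K_{j+1}$ from $K_j$ by Lemma \ref{corr}, with $\eta=\eta_j$ chosen as follows. By lower semicontinuity there is $\kappa_j\in(0,1)$ such that $|E\triangle K_j|\le\kappa_j$ implies $\Per(E)\ge\Per(K_j)-2^{-j}$. Take $\eta_j=2^{-j-1}\min_{i\le j}\kappa_i$.

Let $K=\bigcap_jK_j$ and $G_j=G_{K_j}$. The potentials $w_{K_j}$ increase uniformly to a continuous function $w$, and $\{w=0\}=K$. By Caccioppoli's inequality, the flux measures $\mu_j=G_j^{p-1}\Hm|_{\partial K_j}$ have bounded mass. As in Step 2 of Lemma \ref{AB}, the gradients converge in $L^p_{\rm loc}$. So $\mu_j\rightharpoonup\Delta_pw$.

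Since $G_j>1$, the perimeters $\Per(K_j)$ are bounded. Lemma \ref{corr} therefore gives $\sum_j\int_{\partial K_j}\delta(G_j)^2<\infty$. Hence $\Hm(\{G_j>1+s\})\to0$ for every $s>0$. Moreover $\mu_j(\{G_j>L\})\le(\mathcal E(K_0)+1)/k(L)$, which tends to $0$ as $L\to\infty$, uniformly in $j$. Together these facts give
\[
\int_{\partial K_j}(G_j^{p-1}-1)\,d\Hm\to0 .
\]
By construction $|K_j\setminus K|\le2^{-j}\kappa_j$. So $\Per(K)\ge\Per(K_j)-2^{-j}$, and with lower semicontinuity $\Per(K_j)\to\Per(K)\in(0,\infty)$. It follows that $|K|>0$ and $\Hm|_{\partial K_j}\rightharpoonup\Hm|_{\partial^*K}$. Thus $\Delta_pw=\Hm|_{\partial^*K}$, which is \eqref{weak} with $c=1$.

If $K$ were a ball, its radius $R$ would be at most $1$. The function $w$ would be its normalized potential, whose boundary gradient is $2/R\ge2$. This contradicts $c=1$.
\end{proof}

\end{document}
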